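\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\reg}{reg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Stable equations of toric varieties]{Stable equations of smooth
toric varieties and their secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_P\subset\PP^r$ be the toric variety of a smooth lattice polytope
$P$. B{\o}gvad conjectured that the ideal of $X_P$ is generated by
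quadrics. We prove a stable form of this conjecture for every $P$: for
some $m$, the forms of degree $2m$ that vanish to order $m$ along $X_P$
generate the $m$th power of its ideal sheaf up to integral closure. We
prove an asymptotic analogue for cubics and $\Sec X_P$ when all edges of
$P$ have length at least $3$, in any dimension. We also compute the
asymptotic regularity of the ideal sheaf when only some of the lattice
points of $P$ are used for the embedding.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^n$ be an $n$-dimensional lattice polytope that is
\emph{smooth}, meaning that the primitive edge vectors at each vertex are
a basis of $\ZZ^n$. Its lattice points embed a smooth complex toric
variety $X_P$ in $\PP^r$. This paper concerns the degrees of the equations
of $X_P$ and of its secant variety $\Sec X_P$.

Cox and Sidman \cite{cs} determined the dimension and degree of $\Sec
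X_P$. For the smooth polytopes inside twice the standard simplex
$\Delta_n$, they noted that $X_P$ is defined by quadrics and $\Sec X_P$ by
cubics, and they asked which other polytopes behave in this way.

For quadrics, the expected answer is ``all smooth polytopes.'' This is
B{\o}gvad's conjecture; see \cite{bruns,hh,sturmfels}. It is known for
surfaces and for the dilations $kP$ with $k\ge n$ \cite{bgt}. For
threefolds and for other special classes, see \cite{cll,hh,ogata}. In
arbitrary dimension, even the scheme-theoretic version studied by Bruns
\cite[Theorem 5.1]{bruns} is open.

For cubics, Choi, Lacini, Park and Sheridan \cite{clps} proved that the
secant ideal of any sufficiently positive embedding of a smooth variety is
generated in degree $3$. Effective versions appear in \cite{cp,lacini}.
The positivity that they require grows with the dimension.

Equations of low degree force certain divisors on blowups of $\PP^r$ to be
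positive, and it is this positivity that we establish. Given a smooth
variety $X\subsetneq\PP^r$ with ideal sheaf $\II$, let $Y\to\PP^r$ be the
blowup of $X$. We write $E$ for the exceptional divisor and $H$ for the
pullback of a hyperplane.

\begin{ex}
If quadrics generate $\II$, then $2H-E$ is base point free. On the other
hand, if $X$ is not linear, a secant line shows that $cH-E$ is not nef for
$c<2$.
\end{ex}

\begin{ex}
A cubic containing $\Sec X$ is singular along $X$. It therefore gives a
section of $3H-2E-E_2$, where $E_2$ is the exceptional divisor obtained by
blowing up the strict transform of $\Sec X$ in $Y$. These two blowups are
the starting point of the work of Bertram \cite{bertram} and Vermeire
\cite{vermeire}.
\end{ex}

Our first theorem needs no hypothesis on the dimension or on the size of
the polytope. We exclude only $\Delta_n$, for which $X_P=\PP^r$.

\begin{thm}\label{thm:quadrics}
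For every smooth polytope $P$ with $X_P\ne\PP^r$, the divisor $2H-E$ is
semiample. Equivalently, there is an $m\ge1$ such that the forms of degree
$2m$ vanishing to order at least $m$ along $X_P$ generate $\II^m$ up to
integral closure. In particular, their common zero locus is $X_P$.
\end{thm}

Several predictions of B{\o}gvad's conjecture now hold unconditionally.

\begin{cor}\label{cor:quadrics}
Let $P$ be as in Theorem~\ref{thm:quadrics}.
\begin{enumerate}
\item If a $k$-plane meets $X_P$ in a finite scheme, then this scheme has
length at most $2^k$. In particular, every trisecant line of $X_P$ is
contained in $X_P$.
\item $H^i(\PP^r,\II^m(d))=0$ for $i,m\ge1$ and $d\ge 2m+r-2n-2$.
\item $\lim_{m\to\infty}\reg(\II^m)/m=2$.
\end{enumerate}
\end{cor}

Smoothness cannot be dropped here: the toric cubic surface $xyz=w^3$
violates (1). Our second theorem treats the secant variety under a bound
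that does not depend on $n$.

\begin{thm}\label{thm:cubics}
Let $P$ be a smooth polytope whose edges all have lattice length at least
$3$, other than a segment of length $3$. Then $3H-2E-E_2$ is nef.
\end{thm}

\begin{cor}\label{cor:cubics}
Let $P$ be as in Theorem~\ref{thm:cubics}, and let $c$ be rational with
$3/2<c<2$. For all sufficiently divisible $m$, the common zero locus of
the forms of degree $cm$ vanishing to order at least $m$ along $X_P$ is
$\Sec X_P$.
\end{cor}

The constant $3/2$ is the best possible, since for $c<3/2$ such forms
vanish on every plane spanned by three points of $X_P$.

\begin{rmk}
These results fall short of B{\o}gvad's conjecture and of cubic generation
of the secant ideal. In particular, we do not show that one can take $m=1$
in Theorem~\ref{thm:quadrics}. Example~\ref{ex:limit} shows why numerical
information alone cannot give this.
\end{rmk}

The proofs have three parts.

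First, in Section~\ref{sec:curves} we show that $2H-E$ is nef by testing
it on torus-invariant curves, and we locate the invariant curves on which
it has degree zero. We take this method from Hering, Musta\c{t}\u{a} and
Payne \cite{hmp}, who used it for toric vector bundles.

Second, in Section~\ref{sec:semiample} we pass from nef to semiample. The
difficulty lies along the lines joining two distant vertices, where we do
not know how to write down a suitable quadric. Instead we construct
sections on the secant variety, lift their powers to its infinitesimal
neighborhoods, and extend them using Nakamaye's theorem.

Third, in Section~\ref{sec:secant} we prove Theorem~\ref{thm:cubics} by
studying invariant curves on $Y$ and on the Hilbert scheme of two points
of $X_P$.

In Section~\ref{sec:subsets} we turn to the varieties $X_A$ of
\cite[Section 5]{cs}, which are embedded by a subset $A$ of the lattice
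points, and we find an exact formula for $\lim\reg(\II^m)/m$.

\section{Invariant curves on the blowup}\label{sec:curves}

\subsection{Coordinates and fixed points}
The \emph{neighbors} of a vertex $v$ are the first lattice points on the
$n$ edges leaving $v$. Fix a set $A\subset P\cap\ZZ^n$ that contains all
vertices and all of their neighbors. Let $V$ be the vector space with
basis $x_a$, $a\in A$. Let $\PP^r$ be the projective space with these
coordinates, and write $p_a$ for its coordinate points. The set $A$ embeds
the toric variety of $P$ as $X=X_A\subset\PP^r$, and we assume $X\ne\PP^r$.
Put $L=\OO_X(1)$, $T=(\CC^*)^n$ and
\[
D=2H-E.
\]

As in \cite{cs}, a vertex $v$ is in \emph{standard position} if $v=0$ and
its neighbors are $e_1,\dots,e_n$. On the chart $x_v=1$, we then put
$t_i=x_{e_i}$, and $\II$ is generated by
\begin{equation}\label{eq:local}
g_a=x_a-t^a,\qquad a\in A_v=A\setminus\{0,e_1,\dots,e_n\}.
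\end{equation}
These charts cover $X$. The fiber $E_v$ of $E$ over $p_v$ is a projective
space with coordinates $g_a$, and we denote its coordinate points by
$(v;a)$. Thus $Y$ has finitely many $T$-fixed points, namely the $(v;a)$
and the $p_a$ with $a$ not a vertex.

All curves below are irreducible. The next lemma is well known.

\begin{lem}\label{lem:invariant}
Let $T$ act on a projective variety $W$.
\begin{enumerate}
\item A divisor on $W$ is nef if its degree on each invariant curve is
nonnegative.
\item If $W$ is smooth and has finitely many fixed points, then its
invariant curves have bounded degree.
\end{enumerate}
\end{lem}

\begin{proof}
By Borel's fixed point theorem, applied to the Chow variety, every curve
degenerates to an effective sum of invariant curves. This gives (1). For
(2), linearize an ample line bundle. The torus acts on an invariant curve
$C$ through a character $\chi\ne0$, and $(\deg C)\chi$ is the difference
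of the weights of the bundle at two fixed points.
\end{proof}

We will also use Borel's theorem in the following form: on a projective
variety, an open invariant condition holds everywhere once it holds at the
fixed points.

\subsection{Degrees of invariant curves}
An edge $\sigma$ of $P$ of length $\ell$ gives a curve
$C_\sigma\cong\PP^1$ of degree $\ell$ in $X$. After choosing an endpoint
$v$, with primitive edge vector $e$, we write the points of $A\cap\sigma$
as $v+a_ie$, where
\begin{equation}\label{eq:edge}
0=a_0<1=a_1<\dots<a_k=\ell.
\end{equation}
For $1\le i<k$, the $i$th \emph{truncation} of $C_\sigma$ is the curve
given by $x_{v+a_je}=\tau^{a_j}$ for $j\le i$, with all other coordinates
zero. For a line $\Lambda\subset\RR^n$, let $\PP_\Lambda$ be the span of
the points $p_a$, $a\in A\cap\Lambda$. Every invariant curve of $\PP^r$
lies in some $\PP_\Lambda$.

\begin{lem}\label{lem:offE}
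Let $C\subset Y$ be an invariant curve not contained in $E$, with image in
$\PP_\Lambda$.
\begin{enumerate}
\item If the image is an $i$th truncation, then $H\cdot C=a_i$ and
$E\cdot C=a_{i+1}$. Otherwise $D\cdot C\ge0$.
\item If $D\cdot C=0$ and $\Lambda$ contains no edge, then the image is
the line through $p_v$ and $p_{v'}$ for two vertices $v,v'$.
\end{enumerate}
\end{lem}

\begin{proof}
The image has a birational parametrization $x_{b+j\chi}=c_j\tau^j$, $0\le
j\le d$, where $c_0=1$, $c_d\ne0$ and $d=H\cdot C$. Put $c_j=0$ for $j>d$.
The curve can meet $X$ only at $\tau=0,\infty$. Hence $E\cdot
C=\mu_0+\mu_\infty$, where these numbers are the orders of $\II$ at the
two ends. We have $\mu_0=0$ unless $b$ is a vertex $v$, in which case we
use \eqref{eq:local}.

If all $t_i$ vanish on the curve, then $g_a=x_a$ there. So $\mu_0$ is the
least $j>0$ with $c_j\ne0$, and $\mu_0\le d$. Otherwise $\Lambda$ contains
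an edge at $v$ and $\chi=e$. We may rescale $\tau$ so that $c_1=1$, and
then $\mu_0$ is the least $a_j$ with $c_{a_j}\ne1$. This is at most $d$
unless the image is a truncation, when $d=a_i$, $\mu_0=a_{i+1}$ and
$\mu_\infty=0$. The same reasoning applies at $\infty$, which proves (1).

In (2), the first alternative holds at both ends and $\mu_0=\mu_\infty=d$.
Thus both ends are vertices, and $c_j=0$ for $0<j<d$.
\end{proof}

The curves inside $E$ are governed by the conormal bundle $N_X^*$. To
compute it, we need some bundles of polynomials.

\begin{lem}\label{lem:polys}
Let $U$ be the span of $s^{b_0},\dots,s^{b_k}$, where $b_0<\dots<b_k$, and
let $p(s)$ be a polynomial of degree $d$ with $p(0)\ne0$. Assume that
$p=(s-1)^d$ or that the $b_i$ are consecutive. The spaces of multiples of
$p(s/\tau)$ in $U$, for $\tau\in\CC^*$, extend to a subbundle of
$U\otimes\OO_{\PP^1}$ isomorphic to
$\bigoplus_{i=0}^{k-d}\OO(b_i-b_{i+d})$.
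\end{lem}

\begin{proof}
In either case, any $d$ successive monomials of $U$ are independent modulo
$p$. Hence the multiples of $p$ have a basis $f_0,\dots,f_{k-d}$ in which
$f_i$ has lowest exponent $b_i$ and highest exponent $b_{i+d}$. The
polynomial $f_i(s/\tau)$ spans a line subbundle of degree $b_i-b_{i+d}$.
These lines are independent for all $\tau$, including $0$ and $\infty$,
where they are spanned by distinct monomials.
\end{proof}

\begin{defin}
A line parallel to an edge $\sigma$ is \emph{adjacent} to $\sigma$ if it
does not contain $\sigma$ but passes through a neighbor of an endpoint of
$\sigma$. There is one such line for each 2-dimensional face containing
$\sigma$.
\end{defin}

\begin{lem}\label{lem:conormal}
The bundle $(N_X^*\otimes L)|_{C_\sigma}$ is a direct sum of bundles
$\mathcal{C}_\Lambda$ indexed by the lines $\Lambda$ parallel to $\sigma$.
If the points of $A\cap\Lambda$ have positions $b_0<\dots<b_k$ along
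$\Lambda$, then
\[
\mathcal{C}_\Lambda\cong\bigoplus_{i=0}^{k-d}\OO(b_i-b_{i+d}),
\]
where $d=2$ if $\Lambda\supset\sigma$, $d=1$ if $\Lambda$ is adjacent to
$\sigma$, and $d=0$ otherwise.
\end{lem}

\begin{proof}
The bundle $N_X^*\otimes L\subset V\otimes\OO_X$ consists of the linear
forms whose restrictions to $X$ vanish to order two at the given point.
Put an endpoint of $\sigma$ in standard position with $e=e_1$. The part of
a linear form supported on $\Lambda$ restricts to a polynomial in $s=t_1$
times a monomial in $t_2,\dots,t_n$. At $(\tau,0,\dots,0)$, the condition
is that each of these polynomials be divisible by $(s-\tau)^d$. Now apply
Lemma~\ref{lem:polys}.
\end{proof}

\subsection{Curves of degree zero}
From now until Section~\ref{sec:subsets}, we take $A=P\cap\ZZ^n$. Two
vertices are \emph{distant} if the first vertex and its neighbors are all
different from the second vertex and its neighbors. In this case,
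$\Gamma_{vv'}\subset Y$ denotes the strict transform of the line through
$p_v$ and $p_{v'}$. Its fixed points are $(v;v')$ and $(v';v)$, so
different curves $\Gamma_{vv'}$ are disjoint.

\begin{prop}\label{prop:nef}
The divisor $D$ is nef. An invariant curve $C$ with $D\cdot C=0$ is either
one of the $\Gamma_{vv'}$ or is disjoint from the base locus of $|D|$.
\end{prop}

\begin{proof}
We now have $a_i=i$, so Lemma~\ref{lem:offE} gives $D\cdot C\ge0$ when
$C\not\subset E$. An invariant curve in $E$ lies in some $E_v$, where $D$
is ample, or maps onto some $C_\sigma$. By Lemma~\ref{lem:conormal}, the
summands of $(N_X^*\otimes L^2)|_{C_\sigma}$ have degrees $\ell-2$,
$\ell-1$ and $\ell$, and the first kind occurs only when $\ell\ge2$. Hence
$D$ is nef.

Let $D\cdot C=0$. It suffices to find a section of $D$ that is not
identically zero on $C$.

Suppose that $C\subset E$. Then $C$ lies over an edge, in the subbundle
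corresponding to the summands of degree zero. So it contains a point
$(v;a)$ with $a=v+2e$, or with $a$ on an adjacent line and not the first
point of that line. In both cases $a-e\in A$. The quadric
$x_vx_a-x_{v+e}x_{a-e}$ restricts to $g_a$ on $E_v$, so it gives the
required section.

Suppose that $C\not\subset E$. If its image lies in the span of an edge,
we use a quadric in the ideal of the rational normal curve $C_\sigma$.
Otherwise, by Lemma~\ref{lem:offE}, the image joins two vertices $v,v'$
that are not on a common edge. If they are not distant, they have a common
neighbor $u$. This point lies on two edges, so it is a vertex. Put $u$ in
standard position, with $v=e_1$ and $v'=e_2$. In the 2-dimensional face
through these points, the second edge at $v$ has primitive vector
$je_1+e_2$ with $j\ge-1$. We cannot have $j=-1$, since $v$ and $v'$ are
not on a common edge. By convexity $e_1+e_2\in P$, and we use the quadric
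$x_vx_{v'}-x_ux_{e_1+e_2}$.
\end{proof}

\section{From nef to semiample}\label{sec:semiample}

\subsection{The null locus}
Let $M$ be a nef divisor on a smooth projective variety. A subvariety $W$
of dimension $k>0$ is \emph{null} if $M^k\cdot W=0$. The union of the null
subvarieties is the \emph{null locus}. It is closed, and its components
are null \cite[Lemma 10.3.6]{laz}. When $M$ is not big, it is the whole
variety.

\begin{thm}[Nakamaye \cite{nakamaye}]\label{thm:nakamaye}
If $M$ is nef and big, then there are an integer $m_0>0$ and an ample
divisor $F$ such that the base locus of $|m_0M-F|$ is the null locus of
$M$.
\end{thm}

Suppose that $mM-G$ is nef for some $m>0$, where $G$ is the exceptional
divisor of the blowup of an ideal sheaf. Let $W$ be a $k$-dimensional
subvariety that is not contained in the center, with strict transform
$W'$. Replacing the factors $mM$ by $mM-G$ one at a time gives
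\begin{equation}\label{eq:seshadri}
m^k\,M^k\cdot W\ \ge\ G\cdot(mM-G)^{k-1}\cdot W'.
\end{equation}
When the center is a point $y\in W$, the right side is positive. Together
with Theorem~\ref{thm:nakamaye}, this has the following standard
consequence.

\begin{lem}\label{lem:point}
If $mM-G$ is nef on the blowup of a point $y$, then for every closed set
not containing $y$, some multiple of $M$ has a section that vanishes on
that set but not at $y$.
\end{lem}

The torus action supplies the nef divisors to which we apply these facts.

\begin{lem}\label{lem:blowup}
Let $\JJ\subset\OO_Y$ be an invariant ideal sheaf with reduced zero set
$K$. Assume that $\JJ\otimes\OO_K$ is globally generated, and that every
invariant curve of $D$-degree zero that meets $K$ lies in $K$. Then $mD-G$
is nef on the blowup of $\JJ$ for $m\gg0$.
\end{lem}

\begin{proof}
The divisor $-G$ has nonnegative degree on curves in $G$, because they lie
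in the projectivization of $\JJ\otimes\OO_K$. Any other invariant curve is
the strict transform of an invariant curve $C\not\subset K$. If it meets
$G$, then $D\cdot C\ge1$. Its intersection with $G$ is bounded by
Lemma~\ref{lem:invariant}, since an ample twist of $\JJ$ is globally
generated.
\end{proof}

\subsection{Lines joining distant vertices}
The following proposition is the main step toward
Theorem~\ref{thm:quadrics}. Reducing semiampleness to a question about the
null locus is an idea of Keel \cite{keel}, who worked in positive
characteristic. Over $\CC$ we must also control infinitesimal
neighborhoods.

\begin{prop}\label{prop:line}
Suppose that $\Gamma=\Gamma_{vv'}$ meets no other invariant curve of
$D$-degree zero. Then some multiple of $D$ has a section with no zero on
$\Gamma$.
\end{prop}

\begin{proof}
We divide the argument into five steps.

\medskip
\noindent{\bf Step 1.} \emph{Deformations of $\Gamma$.}
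The normal bundle of the line in $\PP^r$ is a sum of copies of $\OO(1)$
indexed by $A\setminus\{v,v'\}$. By \eqref{eq:local}, the blowup lowers
the degree of a summand by one at $p_v$, unless that summand is indexed by
a neighbor of $v$. The same happens at $p_{v'}$. Since the vertices are
distant,
\[
N_{\Gamma/Y}\cong\OO^{2n}\oplus\OO(-1)^{b},\qquad b=r-2n-1.
\]
Hence the Hilbert scheme of $Y$ is smooth of dimension $2n$ at
$w=[\Gamma]$. Let $\mathcal{H}$ be its reduced irreducible component
through $w$. Let $g:\mathcal{U}\to\mathcal{H}$ be the universal family,
and let $q:\mathcal{U}\to Y$ be the evaluation map, with image $\Sigma$.
The map $q$ is injective and unramified along $g^{-1}(w)$. So $w$ is an
isolated point of the closed invariant set of members that meet $\Gamma$.

This set has no other point. Otherwise it would contain a second $T$-fixed
point. The support of that member is a connected union of invariant
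curves. They have $D$-degree zero because $D$ is nef, so by hypothesis the
support is $\Gamma$. The member has the same Hilbert polynomial as
$\Gamma$, so it equals $\Gamma$, a contradiction.

It follows that $q$ is a closed embedding over a neighborhood of $\Gamma$.
For a small affine neighborhood $B_0$ of $w$, the set
$\Sigma_0=q(g^{-1}(B_0))$ is therefore open in $\Sigma$, and
$q^{-1}(\Sigma_0)=g^{-1}(B_0)$. After shrinking $B_0$, the variety
$\Sigma_0$ is smooth and is a $\PP^1$-bundle over $B_0$, and its conormal
bundle in $Y$ restricts to $\OO(1)^b$ on every fiber.

\medskip
\noindent{\bf Step 2.} \emph{Every null subvariety that meets $\Gamma$
lies in $\Sigma$.}
For $N\ge1$, put $\JJ=\II_\Sigma+\II_\Gamma^N$. Near $\Gamma$, both
$\Gamma$ and $\Sigma$ are smooth, so there is an exact sequence
\[
0\to\OO(1)^b\to\JJ\otimes\OO_\Gamma\to\mathrm{Sym}^N(\OO^{2n})\to0,
\]
which splits. By Lemma~\ref{lem:blowup}, $mD-G$ is nef on the blowup of
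$\JJ$ for $m\gg0$. The support of $G$ lies in the scroll associated to
$\JJ\otimes\OO_\Gamma$. There $mD-G$ is the tautological class. The
morphism that it defines contracts only curves in the subscroll $R$
associated to the trivial quotient.

Let $W$ be a subvariety of dimension $k$ that meets $\Gamma$ and is not
contained in $\Sigma$. Choose an arc in $W$ that is centered on $\Gamma$
and is not contained in $\Sigma$. Take $N$ larger than the order of
$\II_\Sigma$ along this arc. The lifted arc then meets $G$ outside $R$.
Hence the morphism above is generically finite on some component of $G\cap
W'$. The right side of \eqref{eq:seshadri} is positive, and $W$ is not
null.

Let $Z$ be the null locus of $D$, with its reduced structure. The variety
$\Sigma$ is null, since it is covered by curves of $D$-degree zero. Thus
$Z=\Sigma\cup Z'$, where $Z'$ is closed and disjoint from $\Gamma$. Shrink
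$B_0$ so that $\Sigma_0\cap Z'=\emptyset$.

\medskip
\noindent{\bf Step 3.} \emph{A section on $Z$.}
Since $H\cdot\Gamma=1$, we may assume that a general hyperplane cuts out a
section of $g$ over $B_0$. Choose a smooth projective variety $B$ and a
birational morphism $B\to\mathcal{H}$, an isomorphism over $B_0$, such
that this section extends to $B$. Let $\mathcal{U}'$ be the normalization
of $\mathcal{U}\times_{\mathcal{H}}B$. We keep the names $g$ and $q$ for
its maps to $B$ and $Y$. The fibers of $g$ are connected of dimension one,
and the section lifts to $\iota:B\to\mathcal{U}'$. Put $D_B=\iota^*q^*D$.

We claim that $q^*D$ and $g^*D_B$ are $\mathbb{Q}$-linearly equivalent.
The divisor $q^*D$ is trivial on the generic fiber, so it is equivalent to
a vertical divisor. Being nef, it has degree zero on every component of
every fiber. Each vertical prime divisor dominates a divisor of $B$,
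because the fibers have dimension one. Zariski's lemma, applied over the
generic points of these divisors, shows that our vertical divisor is the
pullback of a $\mathbb{Q}$-divisor on $B$. Restricting to $\iota$ proves
the claim.

The inverse image of $\II_\Gamma$ under $q\circ\iota$ is the maximal ideal
of $w$. The case $N=1$ of Step 2 therefore shows that $D_B$ satisfies the
hypothesis of Lemma~\ref{lem:point} at $w$. We obtain a section of a
multiple of $D_B$ whose nonvanishing locus $B_1$ satisfies $w\in
B_1\subset B_0$. Note that $B_1$ is affine. A power of this section pulls
back to a section $s$ of a multiple of $q^*D$.

The proper map $q:\mathcal{U}'\to\Sigma$ is an isomorphism over
$\Sigma_0$, and $s$ vanishes over $\Sigma\setminus\Sigma_0$. So a power of
$s$ lies in the conductor of $\OO_\Sigma\subset q_*\OO_{\mathcal{U}'}$ and
descends to $\Sigma$. A further power vanishes on the scheme $\Sigma\cap
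Z'$ and extends by zero to $Z$. The nonvanishing locus of the resulting
section is the $\PP^1$-bundle $\Sigma_1\subset\Sigma_0$ over $B_1$.

\medskip
\noindent{\bf Step 4.} \emph{Lifting to neighborhoods of $Z$.}
Let $Z_i$ be the scheme defined by $\II_Z^i$, and put
$\mathcal{G}=\II_Z^i/\II_Z^{i+1}$. Suppose that $s\in H^0(Z_i,kD)$ has
nonvanishing locus $\Sigma_1$. The obstruction to lifting $s$ to $Z_{i+1}$
is a class $\delta(s)\in H^1(Z,\mathcal{G}(kD))$.

On each fiber of $\Sigma_1\to B_1$, the sheaf $\mathcal{G}(kD)$ is a sum
of copies of $\OO(i)$. As $B_1$ is affine, we get
$H^1(\Sigma_1,\mathcal{G}(kD))=0$. This group is the direct limit of the
groups $H^1(Z,\mathcal{G}(jkD))$ under multiplication by $s$. Hence
$s^j\delta(s)=0$ for some $j$, and
\[
\delta(s^{j+1})=(j+1)s^j\delta(s)=0.
\]
By induction, every $Z_i$ carries a section of a multiple of $D$ with no
zero on $\Gamma$.

\medskip
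\noindent{\bf Step 5.} \emph{Extension to $Y$.}
If $Z=Y$, we are done. Otherwise $D$ is big. Take $m_0$ and $F$ as in
Theorem~\ref{thm:nakamaye}, and let $\mathfrak{a}$ be the base ideal of
$|m_0D-F|$. On the blowup of $\mathfrak{a}$, with exceptional divisor
$G'$, the divisor $m_0D-F-G'$ is base point free and relatively ample. So
$m_0D-G'$ is ample.

Since $D$ is nef, Fujita's vanishing theorem \cite[Theorem 1.4.35]{laz}
gives $H^1(kD-jG')=0$ for all large $j$ and all $k\ge jm_0$. For large
$j$, the direct image of $\OO(-jG')$ is $\mathfrak{a}^j$. Fix such a $j$.
Then $H^1(Y,\mathfrak{a}^j(kD))=0$ for $k\ge jm_0$. The scheme defined by
$\mathfrak{a}^j$ has support $Z$ and lies in some $Z_i$. We restrict a
high power of the section from Step 4 to this scheme, and the restriction
extends to $Y$.
\end{proof}

\subsection{Proofs of the results on quadrics}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
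The stable base locus of $D$ is closed and invariant, so it is enough to
show that it contains no fixed point $y$. If $y$ lies on no invariant
curve of $D$-degree zero, this follows from Lemmas~\ref{lem:blowup}
and~\ref{lem:point}.

By Proposition~\ref{prop:nef}, the only remaining case is
$y\in\Gamma_{vv'}$. If $\Gamma_{vv'}$ meets another invariant curve of
degree zero, then that curve avoids the base locus of $|D|$. Hence so does
$\Gamma_{vv'}$, on which $D$ is trivial. If it meets no such curve, we
apply Proposition~\ref{prop:line}.

Finally, $H^0(Y,mD)=H^0(\PP^r,\II^m(2m))$. An ideal sheaf contained in
$\II^m$ generates $\OO_Y(-mE)$ exactly when its integral closure is
$\II^m$. This gives the second form of the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadrics}]
On the strict transform of the $k$-plane, $D^k$ equals $2^k$ minus the sum
of the Samuel multiplicities of the finite intersection. This number is
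nonnegative, and in a regular local ring the multiplicity of an ideal is
at least its colength. This proves (1).

For (2), we have $H^i(\PP^r,\II^m(d))=H^i(Y,dH-mE)$ and
\[
dH-mE-K_Y=(m+r-n-1)D+(d-2m-r+2n+3)H.
\]
In the stated range this divisor is nef and big, so the Kawamata--Viehweg
theorem applies.

Cutkosky, Ein and Lazarsfeld \cite{cel} proved that the limit in (3)
exists and is the least $c$ for which $cH-E$ is nef. Here that number is
$2$.
\end{proof}

\section{The secant variety}\label{sec:secant}

In this section $P$ satisfies the hypothesis of Theorem~\ref{thm:cubics}.
If $v$ is in standard position, then $3\Delta_n\subset P$. The polytope
$P_v=P\cap\{u_1+\dots+u_n\ge2\}$ is smooth, and its set of lattice points
is $A_v$. Its toric variety is the blowup of $X$ at $p_v$.

Each neighbor of a vertex lies in the relative interior of an edge. Thus,
if a line $\Lambda$ contains no edge, any vertex or neighbor on $\Lambda$
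is an endpoint of $\Lambda\cap P$. A line adjacent to an edge contains no
vertex, and it meets $P$ in a segment of length at least $2$.

\subsection{The strict transform}
Let $Q$ be the Hilbert scheme of subschemes $\xi\subset X$ of length two.
It is smooth, and its fixed points are the pairs of vertices and the
vertices with an edge direction. Let $\rho:S\to Q$ be the family of lines
spanned by the schemes $\xi$. The universal subscheme $\mathcal{Z}\subset
S$ is a smooth divisor, isomorphic to the blowup of $X\times X$ along the
diagonal.

The ideals $\II_\xi^2\subset\OO_X$ define a flat family of schemes of
length $2n+2$. At a fixed point of $Q$, the monomials outside $\II_\xi^2$
correspond to $2n+2$ distinct lattice points of $P$. These schemes
therefore impose independent conditions on $V$ for every $\xi$. (For a
similar reduction to invariant pairs of points, see \cite{lm}.) Hence the
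spaces
\[
\NN_\xi=H^0(X,L\otimes\II_\xi^2)
\]
form a subbundle $\NN\subset V\otimes\OO_Q$ of rank $r-2n-1$.

The next proposition is a precise form of Terracini's lemma. Results of
this kind go back to \cite{bertram,vermeire}; see also \cite{clps}. We
give a toric proof of the version that we need.

\begin{prop}\label{prop:terracini}
The map $S\to\PP^r$ lifts to an isomorphism of $S$ onto the strict
transform of $\Sec X$ in $Y$. As schemes, $S\cap E=\mathcal{Z}$ and $S\cap
E_v=X_{P_v}$. Moreover, $N^*_{S/Y}(H-E)\cong\rho^*\NN$.
\end{prop}

\begin{proof}
Every curve in $X$ has degree at least $3$. So by
Corollary~\ref{cor:quadrics}, the line spanned by $\xi$ meets $X$ exactly
in $\xi$. The inverse image of $X$ in $S$ is thus the divisor
$\mathcal{Z}$, and we get a lift $q:S\to Y$ with $q^*E=\mathcal{Z}$.

The fiber of $\mathcal{Z}$ over $p_v$ is the blowup of $X$ at $p_v$. By
\eqref{eq:local}, $q$ maps it to $E_v$ by the monomials in $A_v$, and so
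embeds it as $X_{P_v}$. It follows that $q$ is unramified along this
fiber.

The other fixed points of $S$ are the points $p_{e_1}$ on the lines
spanned by the schemes $\xi$ with ideal $(t_1^2,t_2,\dots,t_n)$. A nearby
point of $S$ consists of an ideal $(t_1^2-\alpha t_1-\beta,\
t_i-\gamma_it_1-\delta_i)$ together with the functional on the quotient
given by $t_1\mapsto1$, $1\mapsto\varepsilon$. To first order, its image
has coordinates
\[
x_0=\varepsilon,\quad x_{2e_1}=\alpha,\quad x_{3e_1}=\beta,\quad
x_{e_i}=\gamma_i,\quad x_{e_1+e_i}=\delta_i.
\]
So $q$ is unramified at every fixed point, hence everywhere. The
complement of the diagonal in $S\times_YS$ is then closed. It has no fixed
point, because the fixed points of $S$ have the distinct images $(v;v')$,
$(v;v+2e)$ and $p_{v+e}$. Therefore $q$ is an embedding.

A form $h\in\NN_\xi$ vanishes on $\rho^{-1}(\xi)$. Taking its differential
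along this curve defines a map $\rho^*\NN\to\Omega_Y(H)|_S$. By
Terracini's lemma, the image lies in $N^*_{S/Y}(H)$.

Near a point of $\mathcal{Z}$, use the coordinates $t_i$, $f=g_b$ and
$y_a=g_a/g_b$ on $Y$, for a suitable $b\in A_v$. Then
\[
h=f\eta+\varphi(t),\qquad \eta=c_b+\textstyle\sum_{a\ne b}c_ay_a,
\]
where the $c_a$ are coefficients of $h$ and $\varphi=h|_X\in\II_\xi^2$. At
the point in question, $dh=\eta\,df$. If $\xi$ is reduced, then $df$ is
nonzero on the tangent space of $\rho^{-1}(\xi)$, so $\eta=0$ there. Our
map thus vanishes on $\mathcal{Z}$ and induces
$\rho^*\NN\to N^*_{S/Y}(H-E)$.

Both bundles have rank $r-2n-1$, so it remains to check injectivity at the
fixed points. This is clear away from $E$. At $(v;b)$, the forms in
$\NN_\xi$ involve only the $x_a$ with $a\in A_v\setminus\{b\}$, and the
coefficient of $dy_a$ in $dh/f$ is $c_a$.
\end{proof}

\subsection{The conormal bundle}
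The divisor $D$ has degree zero on the fibers of $\rho$, so
$\OO_S(D)=\rho^*\mathcal{D}$ for a linearized line bundle $\mathcal{D}$ on
$Q$. A local generator of $\OO(D)$ at $(v;a)$ has weight $v+a$. Hence
$\mathcal{D}$ has weight $v+v'$ at a pair of vertices, and weight $2v+2e$
at a vertex with edge direction $e$.

\begin{prop}\label{prop:secconormal}
The bundle $N^*_{S/Y}(3H-2E)\cong\rho^*(\NN\otimes\mathcal{D})$ is nef.
\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:invariant} to its projectivization, we see that it
suffices to test $\NN\otimes\mathcal{D}$ on the invariant curves of $Q$.
Such a curve is the orbit closure of a scheme $\xi$ fixed by
$T'=\ker\chi$, for a primitive character $\chi$. Parametrize it by a
one-parameter subgroup that pairs to $1$ with $\chi$. Then
$\deg\mathcal{D}$ is the difference of the weights at the two ends,
measured in units of $\chi$.

The scheme $\xi$ is supported at vertices and on the curves $C_\sigma$
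with $\sigma$ parallel to $\chi$. If it is not reduced, its tangent
direction is an eigenvector of $T'$. Write $C_\sigma^\circ$ for the open
orbit in $C_\sigma$ and $\ell$ for the length of $\sigma$. The
possibilities are listed below; the last column is explained after the
table.
\[
\begin{array}{|c|l|c|c|}\hline
&\xi&\deg\mathcal{D}&d\\ \hline\hline
\text{(a)}&\text{a point of $C_\sigma^\circ$ and a vertex off $\sigma$}
 &\ell&\le2\\
\text{(b)}&\text{a point of $C_\sigma^\circ$ and a vertex of $\sigma$}
 &\ell-2&\le2\\
\text{(c)}&\text{a subscheme of $C_\sigma^\circ$}&2\ell-4&\le4\\
\text{(d)}&\text{points of $C_\sigma^\circ$ and $C_{\sigma'}^\circ$,
 $\sigma\ne\sigma'$}&\ell+\ell'&\le4\\
\text{(e)}&\text{a point of $C_\sigma^\circ$ with normal direction $e_j$}
 &2\ell_j&\le2\\
\text{(f)}&\text{a vertex with a direction in $\langle e_i,e_j\rangle$}
 &2&\le2\\ \hline
\end{array}
\]
In (e), $\ell_j\ge2$ is the length of the adjacent line in direction
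$e_j$. In (f), we have $\chi=e_j-e_i$.

Under $T'$, the bundle $\NN$ splits into summands indexed by the lines
$\Lambda$ parallel to $\chi$. Regard the forms supported on $\Lambda$ as
polynomials in $s=t^\chi$. Each nontrivial summand consists of the
multiples of a polynomial $p(s/\tau)$ in a fixed span of consecutive
monomials. By Lemma~\ref{lem:polys}, it is a sum of copies of $\OO(-d)$,
where $d=\deg p$.

Indeed, a subscheme of $C_\sigma^\circ$ with equation $f(s)$ imposes
divisibility by $f^2$ on the line through $\sigma$, divisibility by $f$ on
the adjacent lines, and no other condition. A reduced vertex removes only
monomials at the ends of lines. This covers (a)--(d). In (e), the ideal of
$\xi$ is generated by $s-\alpha$, $t_j^2$ and the remaining variables, so
$p$ divides $(s-\alpha)^2$. In (f), the ideal is generated by
$\zeta=t_j-\alpha t_i$, $t_i^2$ and the remaining variables. The only
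conditions that move are divisibility by $\zeta$ or by $\zeta^2$.

The table gives $d\le\deg\mathcal{D}$, except possibly in (b) and (c) when
$\ell=3$. In those cases the summand for the line through $\sigma$ is
zero, since four conditions are imposed on polynomials of degree $3$. The
other summands have $d\le1$ in (b) and $d\le2$ in (c), as required.
\end{proof}

\subsection{Curves outside the secant variety}

\begin{prop}\label{prop:secoutside}
If $C\subset Y$ is an invariant curve not contained in $S$, then the
inverse image of $S$ on the normalization of $C$ has degree at most
$(3H-2E)\cdot C$.
\end{prop}

\begin{proof}
Let $T'=\ker\chi$ be the codimension one subtorus that fixes $C$
pointwise. The schemes $S^{T'}$ and $\mathcal{Z}^{T'}$ are smooth. Hence
the intersection of $S$ with a component of $Y^{T'}$ or of $E^{T'}$ is
reduced. Its points lie over the $T'$-fixed points of $Q$, which are the
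$T$-fixed points and the schemes (a)--(f) above. We distinguish three
cases.

\medskip
\noindent{\bf Case 1.} $C\subset E_v$. On $E_v$, the divisor $3H-2E$ is
twice the hyperplane class, and $S\cap E_v=X_{P_v}$. The assertion is the
nefness in Proposition~\ref{prop:nef}, applied to $P_v$.

\medskip
\noindent{\bf Case 2.} $C\subset E$ maps onto $C_\sigma$. Then $C$ lies in
the component $E_\Lambda$ of $E^{T'}$ that corresponds to a summand
$\mathcal{C}_\Lambda$ of Lemma~\ref{lem:conormal}. This summand is a sum
of copies of $\OO(-d)$, with $d=2$, $1$ or $0$. So $E_\Lambda$ is the
product of $C_\sigma$ and a projective space, and on it $3H-2E$ has
bidegree $(\ell-2d,2)$. It suffices to show that $S\cap E_\Lambda$ is cut
out by forms of this bidegree. To find this intersection, note that a pair
$(x,y)\in\mathcal{Z}$ with $x\ne y$ is the point of $E$ given by
evaluating at $y$ the linear forms tangent to $X$ at $x$.

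If $d=2$, then $S\cap E_\Lambda$ is the product of $C_\sigma$ and the
rational normal curve in $\PP^{\ell-2}$. Since $C\not\subset S$, we have
$\ell\ge4$, and forms of bidegree $(0,2)$ suffice.

If $d=1$, then $S\cap E_\Lambda$ is empty.

If $d=0$, then $E_\Lambda=C_\sigma\times\PP_\Lambda$. Put an endpoint of
$\sigma$ in standard position with $e=e_1$. If $\Lambda$ passes through
$2e_j$ for some $j\ne1$, then it contains no vertex, and the intersection
comes from the schemes (e). It is the graph of the Veronese map
$C_\sigma\to\PP_\Lambda$, which is cut out in bidegree $(1,1)$. For any
other $\Lambda$, the intersection is $C_\sigma\times(X\cap\PP_\Lambda)$.
The second factor is a rational normal curve or consists of at most two
points, so bidegree $(0,2)$ suffices.

\medskip
\noindent{\bf Case 3.} $C\not\subset E$. Then $C$ lies in the strict
transform $\widetilde\PP_\Lambda$ of some $\PP_\Lambda$. We look for a
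section of $3H-2E$ on $\widetilde\PP_\Lambda$ that vanishes on
$S\cap\widetilde\PP_\Lambda$ but not on $C$.

If $\Lambda$ contains an edge $\sigma$, use the $3\times3$ Hankel minors
in the variables of $\sigma$. They vanish on $\Sec X$ and vanish doubly
along $X$. Their zero set in $\PP_\Lambda$ is $\Sec C_\sigma$, so one of
them is nonzero on $C$.

If $\Lambda$ is adjacent to an edge, then $\PP_\Lambda$ misses $X$. It
meets $S$ in the rational normal curve coming from the schemes (e), and
this curve is cut out by cubics.

If $\Lambda$ joins two neighbors of one vertex, as in (f), then
$\PP_\Lambda$ is a line in $S$. This is excluded.

For every other $\Lambda$, the scheme $X\cap\PP_\Lambda$ consists of the
reduced points $p_v$ with $v\in\Lambda$ a vertex. If there are two of
them, then $S\cap\widetilde\PP_\Lambda$ is the strict transform of the
line joining them. Otherwise it consists of the points $p_u$, where
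$u\in\Lambda$ is a neighbor of some vertex. If $x_a$ is nonzero on $C$ for
some $a$ that is neither a vertex nor a neighbor, we use $x_a^3$. If not,
the image of $C$ is the line through $p_a$ and $p_b$, where $a,b$ are the
endpoints of $\Lambda\cap P$. They are not both vertices, since
$C\not\subset S$. If $b$ is not a vertex, then $x_ax_b^2$ works.
\end{proof}

\subsection{Proofs of the results on cubics}

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
The degree of $3H-2E-E_2$ is nonnegative on curves in $E_2$ by
Proposition~\ref{prop:secconormal}, and on all other invariant curves by
Proposition~\ref{prop:secoutside}. Now use Lemma~\ref{lem:invariant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubics}]
Since $cm<2m$, the forms in question vanish on every secant line. For the
reverse inclusion, choose an ample $\mathbb{Q}$-divisor of the form
$NH-E-\delta E_2$ with $\delta>0$. Take a convex combination of it and
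$\frac12(3H-2E-E_2)$, giving the ample divisor a small positive weight,
and then add a positive multiple of $H$. This shows that $cH-E-\eta E_2$
is ample for some rational $\eta>0$. The sections of its sufficiently
divisible multiples are forms of the required kind, and they have no
common zero outside $\Sec X$.
\end{proof}

\section{Embeddings by fewer lattice points}\label{sec:subsets}

We return to an arbitrary set $A\subset P\cap\ZZ^n$ that contains the
vertices of the smooth polytope $P$ and their neighbors. Following
\cite{cel}, put
\[
s(X_A)=\min\{c\mid cH-E\text{ is nef}\}
=\lim_{m\to\infty}\reg(\II^m)/m.
\]
For an edge $\sigma$ of length $\ell(\sigma)$, let $\alpha(\sigma)$ be the
largest of the ratios $a_{i+1}/a_i$, $1\le i<k$, in \eqref{eq:edge}, taken
over both choices of endpoint. Let $\gamma(\sigma)$ be the largest lattice
distance between consecutive points of $A$ on a line adjacent to $\sigma$.
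A maximum over the empty set is $0$.

\begin{thm}\label{thm:xa}
If $X_A\ne\PP^r$, then
\[
s(X_A)=\max_\sigma\Big\{2,\ \alpha(\sigma),\
1+\frac{\gamma(\sigma)}{\ell(\sigma)}\Big\}.
\]
\end{thm}

\begin{proof}
A secant line not contained in $X_A$ shows that $s(X_A)\ge2$, so let
$c\ge2$. By Lemma~\ref{lem:offE}, $cH-E$ has nonnegative degree on all
invariant curves outside $E$ exactly when $c\ge\alpha(\sigma)$ for all
$\sigma$. It is ample on each $E_v$. By Lemma~\ref{lem:conormal}, it is
nef on the part of $E$ over $C_\sigma$ exactly when
$(c-1)\ell(\sigma)\ge b_{i+d}-b_i$ for every summand. This is automatic
for $d=0$ and $d=2$. For $d=1$, it says that
$c\ge1+\gamma(\sigma)/\ell(\sigma)$.
\end{proof}

Thus the asymptotic regularity depends only on the points of $A$ that lie
on or next to the edges. We first apply the formula to the two examples
that end \cite{cs}.

\begin{ex}
If $A$ is the set of boundary lattice points of $3\Delta_2$, then
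$\alpha=2$, $\gamma=2$ and $\ell=3$ for every edge. Hence $s(X_A)=2$. If
$A$ is the set of vertices of the hexagon that defines the Del Pezzo
surface of degree $6$, then $\gamma=2$ and $\ell=1$. Hence $s(X_A)=3$.
\end{ex}

\begin{ex}\label{ex:limit}
Let $A$ consist of the lattice points on the 2-dimensional faces of
$7\Delta_6$, together with the interior lattice point $u$. Then $s(X_A)=2$
by Theorem~\ref{thm:xa}. All seven barycentric coordinates of $u$ are
nonzero, so $u$ is not the midpoint of two other points of $A$. Therefore
every quadric containing $X_A$ also contains $p_u\notin X_A$. A proof of
B{\o}gvad's conjecture must thus use the lattice points far from the edges
in a way that nefness does not.
\end{ex}

\end{document}
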